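\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\C{{\mathbb C}}
\def\r{{\mathcal R}}
\def\z{{\mathbb Z}}
\def\Q{{\mathcal Q}}
\def\V{{\rm V}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Quantum groups acting on 4 points: a short proof]{A short proof of the classification of quantum groups acting on 4 points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G42, 16T05}
\keywords{Quantum permutation group}

\begin{abstract}
We give an elementary proof of the Banica--Bichon classification of the quantum subgroups of $\mathcal Q_4\simeq SO_{-1}(3)$. The main point is that a product of two anticommuting coordinates, when nonzero, is an eigenvector for the adjoint action. It therefore produces a classical point of the subgroup, and this replaces the representation theory used in earlier approaches.
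\end{abstract}

\maketitle

\section{Introduction}

Wang showed in \cite{wa} that a set of $n$ points has a universal compact quantum symmetry group $\Q_n$, which equals $S_n$ for $n\leq 3$ and is infinite for $n\geq 4$. A compact quantum group acts faithfully on $n$ points precisely when it embeds in $\Q_n$, so one would like to know the quantum subgroups of $\Q_n$. Banica and Bichon \cite{bb} found them all for $n=4$. The purpose of this paper is to give a short proof of their result.

\begin{theorem}
A compact quantum group is a quantum subgroup of $\Q_4$ if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item $\Q_4$ itself, which is isomorphic to $SO_{-1}(3)$.
\item $O_{-1}(2)$.
\item The dual $\widehat D_\infty$ of the infinite dihedral group.
\item A subgroup of $S_4$.
\item $S_4^\tau$, the only non-trivial twist of $S_4$.
\item $A_5^\tau$, the only non-trivial twist of $A_5$.
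\item $D_n^\tau$ with $n\geq 6$ even, the only non-trivial twist of the dihedral group $D_n$ of order $2n$.
\item $DC_n^\tau$ with $n\geq 2$, a pseudo-twist of the dicyclic group of order $4n$.
\item The dual $\widehat D_n$ of $D_n$, with $n\geq 3$.
\end{enumerate}
\end{theorem}

The starting point in \cite{bb} is that $\Q_4$ is a twist of $SO(3)$ along the diagonal Klein group $D$. Quantum subgroups containing $D$ are then twists of ordinary subgroups, and the difficulty lies with the other ones. These are reached in \cite{bb} through a faithful matrix model, a study of the algebras of $S_4^\tau$ and $A_5^\tau$ based on \cite{eg2} and the Nichols--Zoeller theorem, and an analysis of the corepresentations of all the quotients of $\r(O_{-1}(2))$.

Two later papers are close to the present one. Bichon and Yuncken \cite{by} proved that a non-classical quantum subgroup of $SU_{-1}(3)$ is a twist of a group containing $D$, or else embeds in $U_{-1}(2)$. They describe the twisted ${\rm C}^*$-algebra as a bundle over a double coset space, study its irreducible representations, and find the points of $D$ inside tensor products of these. Bichon \cite{bi} developed a general description of the quotients of a smash coproduct, and recovered from it the subgroups of $O_{-1}(2)$.

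Our contribution is to obtain a dichotomy of the Bichon--Yuncken type directly from the defining relations. If $c$ is the product of two distinct entries in one column of the fundamental matrix $a$ of $SO_{-1}(3)$, then
$$\sum_r a_{pr}\,c\,a_{qr}=d_{pq}\,c$$
for a certain $d\in D\setminus\{1\}$. Hence in any quantum subgroup $G$, either $c=0$ or $d\in G$. One application of the comultiplication then shows that $G$ is classical, contains $D$, or lies in a copy of $O_{-1}(2)$. No matrix model, amenability, fusion rule or divisibility theorem is needed, and the subgroups of $S_4^\tau$ and $A_5^\tau$ never have to be examined.

The remaining ideas are not new. The Fourier transform and the twist come from \cite{bb}, the presentation of $\r(O_{-1}(2))$ goes back to \cite{bi2,mas,bb}, and describing its quotients by a normal subgroup of $D_\infty$ and a character is the method of \cite{bi}. We prove directly what we need of all these.

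The paper is arranged as follows. Section 2 fixes the conventions, and Section 3 treats the twist. Section 4 contains the dichotomy, Section 5 deals with $O_{-1}(2)$, and Section 6 concludes.

\section{Compact quantum groups}

As in \cite{bb}, a compact quantum group $G$ is given by its Hopf $*$-algebra $\r(G)$ of representative functions, and a quantum subgroup by a Hopf $*$-algebra quotient. We call $G$ classical if $\r(G)$ is commutative.

A matrix $a$ over a $*$-algebra is \textbf{orthogonal} if its entries are self-adjoint and $aa^t=a^ta=1$. All our Hopf $*$-algebras are generated by the entries of such a matrix, with
$$\Delta(a_{ij})=\sum_k a_{ik}\otimes a_{kj},\quad \varepsilon(a_{ij})=\delta_{ij},\quad S(a_{ij})=a_{ji}.$$
The algebra $\r(\Q_4)$ is the universal one for which this matrix is a $4\times4$ \textbf{magic unitary}: each row and each column consists of mutually orthogonal projections with sum $1$.

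For a scalar matrix $g$, we write $g\in G$ if $a\mapsto g$ defines a $*$-character of $\r(G)$. These matrices form a compact group. We use three standard facts; see \cite[Chapter 11]{ks} for the first two.
\begin{enumerate}
\item $\r(G)$ has a faithful Haar state. In particular, a self-adjoint element with square zero is zero.
\item If $\r(G)$ is commutative, it is the algebra of representative functions on the above compact group. Thus the classical subgroups of $\Q_4$ are the subgroups of $S_4$.
\item The closed subgroups of $SO(3)$ are, up to conjugacy, the finite cyclic and dihedral groups, $A_4$, $S_4$, $A_5$, $SO(2)$, $O(2)$ and $SO(3)$.
\end{enumerate}

\section{The quantum group $SO_{-1}(3)$ as a twist}

\begin{definition}
The $*$-algebra $\r(SO_{-1}(3))$ is presented by the entries of an orthogonal $3\times 3$ matrix $a$, with the relations
\begin{gather}
a_{ij}a_{kl}=(-1)^{\delta_{ik}+\delta_{jl}}a_{kl}a_{ij},\label{sign}\\
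\sum_{\nu\in S_3}a_{1\nu(1)}a_{2\nu(2)}a_{3\nu(3)}=1.\label{per}
\end{gather}
The $*$-algebra $\r(O_{-1}(2))$ is presented by the entries of an orthogonal $2\times2$ matrix satisfying \eqref{sign}.
\end{definition}

Both are Hopf $*$-algebras, by the formulas of Section 2. We write the Klein group additively as $\V=\{0,1,2,3\}$, so that the sum of two distinct nonzero elements is the third one.

\begin{proposition}
We have $\Q_4\simeq SO_{-1}(3)$. Moreover, in $\r(SO_{-1}(3))$,
\begin{equation}\label{cof}
a_{i+j,k+l}=a_{ik}a_{jl}+a_{jk}a_{il}\qquad(i\neq j,\ k\neq l).
\end{equation}
\end{proposition}

\begin{proof}
A matrix $u\in M_4(A)$ is a magic unitary if and only if the two linear maps $\C^4\to\C^4\otimes A$ with matrices $u$ and $u^t$ are unital $*$-homomorphisms. Take as basis of $\C^4$ the characters $(f_i)_{i\in\V}$ of a Klein group, so that $f_i^*=f_i$ and $f_if_j=f_{i+j}$. This change of basis is real orthogonal up to a scalar, so it commutes with transposition.

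The two maps preserve the unit and the involution exactly when $u$ becomes $1\oplus a$, where $a$ is a $3\times3$ matrix with self-adjoint entries. Put $a_{m0}=a_{0m}=0$ for $m\neq0$. Comparing coefficients in the image of $f_kf_l=f_{k+l}$, we see that the two maps are multiplicative exactly when $a^ta=aa^t=1$ and
$$a_{ik}a_{jl}+a_{jk}a_{il}=a_{i+j,k+l}\quad(i\neq j),\qquad
a_{ik}a_{jl}+a_{il}a_{jk}=a_{i+j,k+l}\quad(k\neq l).$$
The cases $k=l$ and $i=j$ are the anticommutation relations in \eqref{sign}. The other cases amount to the commutation relations in \eqref{sign}, together with \eqref{cof}.

It remains to see that \eqref{cof} and \eqref{per} are equivalent for an orthogonal matrix satisfying \eqref{sign}. Let $b_{i+j,k+l}$ be the right side of \eqref{cof}, which is symmetric in $i,j$ and in $k,l$, and let $P$ be the left side of \eqref{per}. Then
$$(a^tb)_{n,k+l}=\sum_{\{m,i,j\}=\{1,2,3\}}a_{mn}a_{ik}a_{jl}.$$
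For $n=k+l$ this is $P$. For $n=k$ the terms cancel in pairs under $m\leftrightarrow i$, and $n=l$ is symmetric. So $a^tb=P\cdot 1$, and $b=a$ if and only if $P=1$.
\end{proof}

Let $D=\{1,d_1,d_2,d_3\}$ be the diagonal subgroup of $SO(3)$, where $d_m$ has the entry $1$ in position $m$ and $-1$ in the other two. It is contained in $SO_{-1}(3)$ as well. We have $\r(D)=\C[\V]$, with basis of group-likes $(t_i)_{i\in\V}$. A subgroup of $SO(3)$ or of $SO_{-1}(3)$ contains $D$ exactly when $\pi(a_{ij})=\delta_{ij}t_i$ defines a Hopf $*$-algebra map from its algebra to $\C[\V]$.

A Hopf $*$-algebra $A$ with a Hopf $*$-algebra map $\pi:A\to\C[\V]$ is graded by the subspaces
$$A_{ij}=\{x\in A\mid \pi(x_1)\otimes x_2\otimes\pi(x_3)=t_i\otimes x\otimes t_j\},\qquad i,j\in\V,$$
in Sweedler's notation. Let $\sigma$ be the bicharacter of $\V$ with $\sigma(1,2)=\sigma(2,3)=\sigma(3,1)=1$ and $\sigma(i,j)=-1$ for all other nonzero $i,j$. Put $\mu(i)=\sigma(i,i)$. The \textbf{twist} $A^\sigma$ is the coalgebra $A$, with product, involution and antipode given for $x\in A_{ij}$, $y\in A_{kl}$ by
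$$x\cdot y=\sigma(i,k)\sigma(j,l)\,xy,\quad x^\star=\mu(i)\mu(j)\,x^*,\quad S^\sigma(x)=\mu(i)\mu(j)\,S(x).$$
This is the usual 2-cocycle deformation \cite{do}. The Hopf $*$-algebra axioms follow from the bimultiplicativity of $\sigma$ and from $\Delta(A_{ij})\subset\sum_mA_{im}\otimes A_{mj}$. The map $\pi$, and any Hopf $*$-algebra map commuting with $\pi$, remain Hopf $*$-algebra maps after twisting, and $(A^\sigma)^\sigma=A$.

For a compact group $X\supset D$, define $X^\sigma$ by $\r(X^\sigma)=\r(X)^\sigma$. Up to isomorphism it depends only on the abstract pair $(X,D)$. Indeed, an automorphism of $\V$ carries $\sigma$ to itself or to its transpose, and the two resulting twists are identified by multiplying $A_{ij}$ by $\mu(i)\mu(j)$.

\begin{proposition}
The map $X\mapsto X^\sigma$ is an order isomorphism from the closed subgroups of $SO(3)$ containing $D$ onto the quantum subgroups of $SO_{-1}(3)$ containing $D$. Moreover:
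\begin{enumerate}
\item $SO(3)^\sigma=SO_{-1}(3)$.
\item $O(2)^\sigma=O_{-1}(2)$, and this is the quantum subgroup defined by the relations $a_{13}=a_{23}=a_{31}=a_{32}=0$.
\item $X^\sigma$ is classical if and only if $D$ is normal in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
When $\pi(a_{ij})=\delta_{ij}t_i$ we have $a_{ij}\in A_{ij}$, so
$$a_{ij}\cdot a_{kl}=\sigma(i,k)\sigma(j,l)\,a_{ij}a_{kl},\qquad
a_{1\nu(1)}\cdot a_{2\nu(2)}\cdot a_{3\nu(3)}={\rm sgn}(\nu)\,a_{1\nu(1)}a_{2\nu(2)}a_{3\nu(3)}.$$
Thus twisting preserves orthogonality, exchanges commutativity with \eqref{sign}, and exchanges $\det a=1$ with \eqref{per}. Since twisting is involutive, this gives the order isomorphism, and (1) follows by taking the largest elements.

The same computation for $2\times2$ matrices gives $O(2)^\sigma=O_{-1}(2)$. We embed $O(2)$ in $SO(3)$ by $g\mapsto g\oplus\det g$. It is then the largest subgroup on which the four coordinates in (2) vanish, and this property passes to the twist.

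Finally, $X^\sigma$ is classical if and only if all products of two distinct entries in a row or column vanish. This says that $X$ consists of signed permutation matrices, that is, $X$ normalizes $D$.
\end{proof}

\section{The dichotomy}

In this section $G$ is a quantum subgroup of $SO_{-1}(3)$, and all computations take place in $\r(G)$. The following lemma is the key to the paper.

\begin{lemma}
Let $\{i,j,m\}=\{1,2,3\}$. If $a_{ik}a_{jk}\neq0$ for some $k$, then $d_m\in G$.
\end{lemma}

\begin{proof}
Put $c=a_{ik}a_{jk}$. By \eqref{sign} we have $a_{pr}c=(-1)^{\delta_{pi}+\delta_{pj}}c\,a_{pr}$, and this sign is $(d_m)_{pp}$. Now $\r(G)$ is a left module over itself for the adjoint action $x\triangleright y=x_1yS(x_2)$, and
$$a_{pq}\triangleright c=\sum_ra_{pr}\,c\,a_{qr}=(d_m)_{pp}\,c\sum_ra_{pr}a_{qr}=(d_m)_{pq}\,c.$$
So $\C c$ is a one-dimensional submodule, and its character sends $a$ to $d_m$.
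\end{proof}

Permuting the indices $1,2,3$, simultaneously in rows and columns, defines an automorphism of $SO_{-1}(3)$.

\begin{theorem}
If $G$ is not classical, then $D\subset G$ or, after a permutation of the indices, $G\subset O_{-1}(2)$.
\end{theorem}

\begin{proof}
By \eqref{sign}, two distinct entries in some row or column have a nonzero product. The antipode exchanges rows and columns, so after permuting the indices we have $c=a_{1k}a_{2k}\neq0$ for some $k$. By Lemma 4.1, $d_3\in G$.

Assume that $D\not\subset G$. Then $d_1,d_2\notin G$, so the same lemma gives
\begin{equation}\label{van}
a_{il}a_{3l}=a_{3l}a_{il}=0\qquad(i=1,2,\ \ l=1,2,3).
\end{equation}
Fix $i\in\{1,2\}$ and apply $\Delta$ to $a_{ik}a_{3k}=0$:
$$0=\sum_{p,q}a_{ip}a_{3q}\otimes a_{pk}a_{qk}=(a_{i1}a_{32}-a_{i2}a_{31})\otimes c.$$
Here \eqref{van} kills the left factor when $p=q$, and the right factor when exactly one of $p,q$ is $3$. Hence $a_{i1}a_{32}=a_{i2}a_{31}$. By \eqref{cof}, the self-adjoint element $a_{i+3,3}$ is the sum of these two equal terms, so
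$$a_{i+3,3}^2=4\,a_{i1}(a_{32}a_{i2})a_{31}=0.$$
Thus $a_{23}=a_{13}=0$, and the antipode gives $a_{32}=a_{31}=0$. By Proposition 3.2(2), $G\subset O_{-1}(2)$.
\end{proof}

\section{Quantum subgroups of $O_{-1}(2)$}

Let $A=\r(O_{-1}(2))$, viewed as a quotient of $\r(SO_{-1}(3))$. Let $D_\infty$ be the group generated by $s_+,s_-$ with $s_\pm^2=1$, and let $g\mapsto\bar g$ be the automorphism exchanging $s_+$ and $s_-$.

\begin{lemma}
As a $*$-algebra, $A=\C[D_\infty\times\z_2]$, where $s_\pm=a_{11}\pm a_{12}$ and $\z_2$ is generated by the group-like element $z=a_{33}$. With $p=(1+z)/2$ and $q=(1-z)/2$, we have for all $g\in D_\infty$
\begin{equation}\label{cop}
\Delta(g)=g\otimes pg+\bar g\otimes qg,\qquad \varepsilon(g)=1,\qquad S(g)=pg^{-1}+q\bar g^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The element $z$ is group-like, central and self-adjoint, with $z^2=1$. Writing $x=a_{11}$ and $y=a_{12}$, we get from \eqref{cof}
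$$a=\begin{pmatrix}x&y&0\\ zy&zx&0\\0&0&z\end{pmatrix}.$$
For a matrix of this form, with $z$ as above, the relations of $SO_{-1}(3)$ reduce to $x=x^*$, $y=y^*$, $x^2+y^2=1$ and $xy=-yx$. They say exactly that $x+y$ and $x-y$ are self-adjoint with square $1$, which proves the first assertion.

From the matrix we read off $\Delta(s_\pm)=x\otimes s_\pm\pm y\otimes zs_\pm$ and $S(s_\pm)=x\pm zy$. This is \eqref{cop} for $g=s_\pm$. The general case follows because $p,q$ are orthogonal central projections.
\end{proof}

The relation $z=1$ gives the Hopf $*$-algebra $\C[D_\infty]=\r(\widehat D_\infty)$. Put $r=s_+s_-$, and for $n\geq1$ set
$$\A_{4n}=A/(r^n-1),\qquad \B_{4n}=A/(r^n-z).$$
Since $\bar r=r^{-1}$, formulas \eqref{cop} show that these are Hopf $*$-algebra quotients. They are Masuoka's Hopf algebras \cite{mas}, and as in \cite{bb} the quantum group $DC_n^\tau$ is defined by $\r(DC_n^\tau)=\B_{4n}$.

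As algebras, $\A_{4n}=\C[D_n\times\z_2]$ and $\B_{4n}=\C[D_{2n}]$. So both have dimension $4n$, and they are noncommutative exactly for $n\geq3$ and $n\geq2$ respectively.

\begin{theorem}
The noncommutative Hopf $*$-algebra quotients of $A$ are $A$, $\C[D_\infty]$, the algebras $\C[D_n]$ and $\A_{4n}$ with $n\geq3$, and $\B_{4n}$ with $n\geq2$.
\end{theorem}

\begin{proof}
Let $L$ be such a quotient; we compute in $L$. Consider the normal subgroup $N=\{g\in D_\infty\mid pg=p\}$, and a set $T$ of representatives of its cosets. The elements $pg$ with $g\in T$ are distinct group-likes of the Hopf algebra $L/(z-1)\simeq pL$, so they are linearly independent. If $q=0$, it follows that $L=\C[D_\infty/N]$, and the nonabelian quotients of $D_\infty$ are $D_\infty$ and the $D_n$ with $n\geq3$.

Assume $q\neq0$. We have $(q\otimes p)\Delta(qg)=qg\otimes pg$, and each $qg$ is nonzero, so the elements $qg$ with $g\in T$ are linearly independent too. If $N$ is trivial, this shows that $L=A$. In general it gives $\dim L\geq 2|T|$.

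Let $g\in N$. Multiplying $\Delta(pg)=\Delta(p)$ by $q\otimes q$, we get
$$q\bar g\otimes qg=q\otimes q.$$
Hence $g=p+\lambda q$ for a scalar $\lambda$, and $g$ is central in $L$. As $L$ is noncommutative, $N$ contains neither $s_+$ nor $s_-$. Every element outside $\langle r\rangle$ is conjugate to one of these, so $N$, if nontrivial, equals $\langle r^n\rangle$ for some $n\geq1$. Now $r^n=p+\lambda q$ is central and conjugate to its inverse, so $\lambda=\pm1$, that is, $r^n=1$ or $r^n=z$. Thus $L$ is a quotient of $\A_{4n}$ or of $\B_{4n}$. Since $\dim L\geq2|T|=4n$, it is the whole algebra.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem 1.1]
By Proposition 3.1 we may work in $SO_{-1}(3)$. The classical subgroups form item (4).

By Proposition 3.2, the non-classical subgroups containing $D$ are exactly the $X^\sigma$ with $D$ a non-normal subgroup of $X$. Every Klein subgroup of $SO(3)$ is conjugate to $D$, since distinct commuting half-turns have perpendicular axes. The closed subgroups of $SO(3)$ having a non-normal Klein subgroup are
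$$SO(3),\quad O(2),\quad S_4,\quad A_5,\quad D_n\ \ (n\geq6\text{ even}).$$
In each of them, the automorphism group is transitive on the non-normal Klein subgroups. These are generated by two disjoint transpositions in $S_4$, they are the Sylow $2$-subgroups in $A_5$, and in $O(2)$ and $D_n$ they are generated by the centre and one reflection. So each of these groups contributes exactly one quantum group, namely $SO_{-1}(3)$, $O_{-1}(2)$, $S_4^\tau$, $A_5^\tau$ and $D_n^\tau$. These are items (1), (2), (5), (6), (7).

By Theorem 4.1, every other non-classical subgroup embeds in $O_{-1}(2)$, so it appears in Theorem 5.1. That theorem adds items (3), (8), (9), and nothing else. Indeed, the points $d_1$ and $d_3$ are given by $(s_+,s_-,z)=(1,1,-1)$ and $(-1,-1,1)$, so they satisfy $r^n=1$. Therefore $\A_{4n}=\r(X^\sigma)$ for a group $D\subset X\subset O(2)$ of order $4n$, which means that $\A_{4n}=\r(D_{2n}^\tau)$.
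\end{proof}

The list is now established. It remains to justify the words ``only'' and ``pseudo-twist'' in the descriptions of its members. Both properties are known \cite{mas,ni,va,bb}, and neither was used above. For completeness we derive them from two general theorems.
\begin{enumerate}
\item[(a)] If $X$ is a finite group, every 2-cocycle on $\r(X)$ is cohomologous to one induced from a subgroup $Y$ having an irreducible projective representation of dimension $\sqrt{|Y|}$. See \cite{mo,eg3}.
\item[(b)] Two finite-dimensional semisimple complex Hopf algebras with the same fusion rules are pseudo-twists of each other. See \cite{ni}.
\end{enumerate}

\begin{proposition}
Each of $S_4$, $A_5$ and $D_n$, with $n\geq6$ even, has exactly one non-trivial twist. The quantum group $DC_n^\tau$ is a pseudo-twist of the dicyclic group of order $4n$.
\end{proposition}

\begin{proof}
Let $X\subset SO(3)$ be one of these groups and let $Y$ be as in (a). Since $12,24,60$ are not squares, $Y$ is cyclic or dihedral. Its irreducible projective representations then have dimension $1$, respectively at most $2$, so $Y$ is trivial or a Klein group. As $H^2(\V,\C^*)=\{1,[\sigma]\}$, a non-trivial twist has the form $X^\sigma$. The case of a normal Klein subgroup occurs only for $X=S_4$; then $X^\sigma$ is a classical subgroup of $\Q_4$ of order $24$, so it is $S_4$ again. The non-normal case gives the single non-classical twist found above.

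For the second assertion, let $g_k=s_+s_-s_+\cdots$ have length $k$. By \eqref{cop},
$$w_k=\begin{pmatrix}pg_k&q\bar g_k\\ qg_k&p\bar g_k\end{pmatrix}$$
is a corepresentation of $\B_{4n}$, with character $\chi_k=p(g_k+\bar g_k)$. We have $\bar g_n=zg_n$, so $\gamma=(p+iq)g_n$ is group-like. The entries of $w_1,\ldots,w_{n-1}$, together with $1,z,\gamma,z\gamma$, form a basis of $\B_{4n}$, so we have found all the irreducible corepresentations. Multiplying words gives
$$\gamma^2=z^n,\quad z\chi_k=\chi_k,\quad \gamma\chi_k=\chi_k\gamma=\chi_{n-k},\quad \chi_k\chi_l=\chi_{k+l}+\chi_{|k-l|}$$
for $0<k,l<n$, where $\chi_0=1+z$, $\chi_n=\gamma+z\gamma$ and $\chi_{2n-k}=\chi_k$. These are the fusion rules of the dicyclic group of order $4n$, and (b) applies.
\end{proof}

\section{Concluding remarks}

The proof locates the subgroups, besides giving their isomorphism types. Those containing $D$ correspond bijectively to subgroups of $SO(3)$. Up to a permutation of the indices, the other non-classical ones are defined inside $O_{-1}(2)$ by $z=1$, by $z=r^n=1$, or by $r^n=z$.

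Lemma 4.1 uses only orthogonality and \eqref{sign}, so it holds for matrices of any size. If a quantum subgroup of $O_{-1}(n)$ has $a_{ik}a_{jk}\neq0$ with $i\neq j$, then it contains the diagonal matrix changing the signs of coordinates $i$ and $j$. This may be a useful first step towards the subgroups of $O_{-1}(n)$.

\end{document}
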